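# Exact network-free stationarity conditions for generalised network autoregressive models with exogenous variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalised network autoregressive models with exogenous variables (GNARX models) are known to be stationary on any network when their autoregressive and network coefficients have absolute sum below one. We replace this sufficient condition by exact ones. For fixed networks, a single polynomial inequality is necessary and sufficient for stationarity to hold uniformly in the network. When two or more neighbour stages are active, the inequality cannot be relaxed even for undirected, unweighted graphs. When only one stage is active it can, and we find the exact region for that case too. For time-varying networks the exact condition is a bound on the $\ell^1$ norms of certain filters. All results permit any number of lags and node-specific autoregressive coefficients. They show that a published model for Purchasing Managers' Indices, which fails the usual condition, is stationary on every fixed or stationary time-varying network.

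## 1 Introduction

The network behind a network time series is seldom known for certain. It may be one of several plausible constructions, it may gain nodes, and its weights move when trade flows change or observations go missing. Hence it is useful to know which coefficients give a stationary process whatever the network.

For the GNARX model, Nason and Wei (2021) obtain stationarity from stationary regressors and the condition

$$\sum_{j=1}^p\Big(|\alpha_{i,j}|+\sum_{r=1}^{s_j}|\beta_{j,r}|\Big)<1\quad\text{for every node } i. \tag{1}$$

This comes from Knight et al. (2020) and, for one neighbour stage, from Zhu et al. (2017). It remains the usual network-free criterion; see Nason et al. (2023) and Liu et al. (2026). Yin et al. (2021) point out that (1) is not necessary, and instead use the spectral radius of the companion matrix, which must be recomputed for each network. Krampe (2019) treats a related model on dynamic networks, with a network-free condition that again takes the absolute value of each coefficient. Discarding signs is costly: for the model that Nason and Wei themselves select, the left side of (1) is 1.51.

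This article finds the exact replacement for (1) on general, undirected and time-varying networks. The sufficiency proofs are short and use familiar ideas. Theorem 1 rests on diagonal dominance. The multipliers in Theorem 2 are in the spirit of the scalable stability tests of Lestas and Vinnicombe (2006), Jönsson and Kao (2010) and Pates and Vinnicombe (2017). The $\ell^1$ norm in Theorem 3, and the sign-matching that shows it to be sharp, go back to Dahleh and Ohta (1988) and Khammash and Pearson (1991), who allow arbitrary bounded perturbations.

The main work is necessity. In a GNARX model the stage matrices are not arbitrary. On an undirected, unweighted graph they are all determined by the same edges, and each has real spectrum. We construct graphs on which the stages nevertheless act almost independently and imitate directed networks.

Section 2 defines the model and states the results. Section 3 compares the conditions and applies them to the Purchasing Managers' Indices model. Section 4 discusses their scope. Proofs are in the Supplementary Material.

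## 2 The GNARX model and its stationarity regions

*Definition.* Let $\mathcal N^{(r)}(i)$ be the set of nodes whose shortest path from node $i$ has $r$ edges. The GNARX model is

$$Y_{i,t}=\sum_{j=1}^p\Big(\alpha_{i,j}Y_{i,t-j}+\sum_{r=1}^{s}\beta_{j,r}\sum_{q\in\mathcal N^{(r)}(i)}\omega_{i,q}Y_{q,t-j}\Big)+\varepsilon_{i,t}, \tag{2}$$

where $\varepsilon_{i,t}=\sum_{h=1}^H\sum_{j=0}^{p'_h}\lambda_{h,j}X_{h,i,t-j}+u_{i,t}$ collects the regressors and the noise. Here $s=\max_j s_j$, and $\beta_{j,r}=0$ for $r>s_j$. The weights are non-negative and sum to one over each non-empty $\mathcal N^{(r)}(i)$. The stage-$r$ weights form the matrix $W^{(r)}$. As in the model equation of Nason and Wei, there is one edge type.

*Networks.* We are given the $\beta_{j,r}$ and $K$ *profiles* $(\alpha_{k,1},\dots,\alpha_{k,p})$, $k=1,\dots,K$. A *network* is any finite directed or undirected graph with weights as above, together with a profile $k(i)$ for each node. Profiles may be repeated. The global-$\alpha$ model has $K=1$, and a local-$\alpha$ model on $N$ nodes is covered by $K=N$.

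A network is *symmetric* if it is undirected and, for $q\in\mathcal N^{(r)}(i)$,

$$\omega_{i,q}=\mu_{i,q}\Big/\sum_{l\in\mathcal N^{(r)}(i)}\mu_{i,l},\qquad \mu_{i,q}=\mu_{q,i}>0.$$

This includes inverse-distance weights. The network is *simple* if, in addition, $\mu\equiv1$. A simple network is thus an undirected, unweighted graph with the default weights $|\mathcal N^{(r)}(i)|^{-1}$.

*Growth rates.* Put

$$A_k(z)=1-\sum_j\alpha_{k,j}z^j,\qquad b_r(z)=\sum_j\beta_{j,r}z^j,\qquad \Phi(z)=\operatorname{diag}\{A_{k(i)}(z)\}-\sum_r b_r(z)W^{(r)}. \tag{3}$$

Stage $r$ is *active* if $b_r\not\equiv0$. Write $\Phi(z)^{-1}=\sum_{h\ge0}\Psi_hz^h$. The *growth rate* of a network is $\limsup_h\|\Psi_h\|^{1/h}$. It equals the spectral radius of the companion matrix, and the reciprocal of the smallest modulus of a zero of $\det\Phi$. Let $R_{\rm all}\ge R_{\rm sym}\ge R_{\rm simple}$ be its suprema over all, symmetric and simple networks.

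Growth rates decide stationarity in the usual way (Section S1). Suppose that the rate is below one, that the regressors and noise are jointly strictly stationary, and that $E\log^+\|\boldsymbol\varepsilon_0\|<\infty$. Then $\mathbf Y_t=\sum_h\Psi_h\boldsymbol\varepsilon_{t-h}$ is the unique strictly stationary solution. Jointly second-order stationary inputs likewise give a second-order stationary solution.

For the converse, *Gaussian noise* means that $X=0$ and the $\mathbf u_t$ are independent $N(0,\Sigma)$ vectors. A solution is *causal* if each $\mathbf u_t$ is independent of $\{\mathbf Y_\tau,\mathbf u_\tau:\tau<t\}$. If the growth rate is at least one and $\Sigma$ is non-singular, no causal solution exists.

*Fixed networks.* Our main result is the following.

**Theorem 1.** *The following are equivalent.*

*(a) For every $k$ and every complex $z$ with $|z|\le1$,*

$$\sum_{r=1}^s|b_r(z)|<|A_k(z)|. \tag{4}$$

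*(b) $R_{\rm all}<1$.*

*(c) There is a constant $C$ such that, on every network and for all Gaussian noise with $\max_i\operatorname{var}(u_{i,t})\le1$, model (2) has a causal stationary solution with $\max_i\operatorname{var}(Y_{i,t})\le C$.*

*(d) Statement (c) holds for simple networks.*

*If at least two stages are active, they are also equivalent to*

*(e) $R_{\rm simple}<1$.*

*Under (a), $\|\Psi_h\|_\infty\le C\rho^{-h}$, with $C$ and $\rho>1$ independent of the network.*

By the maximum principle for $\sum_r|b_r/A_k|$, it is enough to check (4) on the unit circle, provided that no $A_k$ vanishes in the closed unit disc.

Multiplying every lag-$j$ coefficient by $c^j$, for $c>0$, multiplies all growth rates by $c$. Theorem 1 therefore gives the worst-case growth rate exactly:

$$\frac1{R_{\rm all}}=\inf\Big\{|z|:\ \sum_r|b_r(z)|\ge\min_k|A_k(z)|\Big\}. \tag{5}$$

With two or more active stages, $R_{\rm simple}=R_{\rm all}$. In that case, if the right side of (5) is below one, the model explodes on some undirected, unweighted graph.

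*Undirected networks with one active stage.* This is the case not covered by (e), and it has a different answer.

**Theorem 2.** *Suppose that exactly one stage is active, with polynomial $b$. The following are equivalent.*

*(a) No $A_k$ vanishes in the closed unit disc and, for each $z$ with $|z|=1$, there are $\eta_1,\dots,\eta_K\in\mathbb C$ such that*

$$m_k:=\operatorname{Re}\{\eta_kA_k(z)\}>0,\qquad \big|\eta_kb(z)+\overline{\eta_lb(z)}\big|^2<4m_km_l\qquad\text{for all }k,l. \tag{6}$$

*(b) $R_{\rm sym}<1$.*

*(c) $R_{\rm simple}<1$.*

At each frequency, (6) is a convex feasibility problem in $2K$ real variables. For $K=1$ it says that $A_1(z)$ avoids the segment from $-b(z)$ to $b(z)$, as one would also find by diagonalising the weight matrix. By Theorem 1(d), coefficients that satisfy Theorem 2 but not (4) have stationary variances that are unbounded over the class of simple networks.

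*Time-varying networks.* Now let the edges and weights in the equation for $\mathbf Y_t$ depend on $t$, as in Knight et al. (2020). The nodes and their profiles stay fixed. Let $\Psi_{t,h}$ be the response of $\mathbf Y_t$ to $\boldsymbol\varepsilon_{t-h}$. The growth rate of a sequence of networks is $\limsup_h\sup_t\|\Psi_{t,h}\|^{1/h}$, and $R_{\rm dyn}$ is its supremum over all sequences. For a power series $g=\sum g_hz^h$, write $\|g\|_1=\sum|g_h|$.

**Theorem 3.** *The following are equivalent.*

*(a) No $A_k$ vanishes in the closed unit disc, and*

$$\kappa:=\sum_{r=1}^s\max_k\|b_r/A_k\|_1<1. \tag{7}$$

*(b) $R_{\rm dyn}<1$.*

*(c) The growth rates of periodic sequences of simple networks have supremum below one.*

*Under (a), $\|\Psi_{t,h}\|_\infty\le C\rho^{-h}$, with $C$ and $\rho>1$ independent of $t$ and of the sequence. If, in addition, the networks, regressors and noise are jointly strictly stationary and $E\log^+\|\boldsymbol\varepsilon_0\|<\infty$, there is a unique strictly stationary solution.*

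The networks need not be independent of the noise.

## 3 Comparisons and the Purchasing Managers' Indices model

### 3.1 How the regions differ

Let $a=\max_k\sum_j|\alpha_{k,j}|$. If $a<1$, a geometric series gives $\|1/A_k\|_1\le(1-a)^{-1}$, so (1) implies Theorem 3(a). Since $R_{\rm dyn}\ge R_{\rm all}\ge R_{\rm sym}$, Theorem 3(a) implies (4), which for one active stage implies Theorem 2(a). For $p=1$, setting $z=\pm1$ shows that all these conditions reduce to (1). In general each implication is strict, as the next two examples and Section 3.2 show.

*Fixed versus time-varying networks.* Take $A_1=1$ and $b_1=0.4(z+z^2-z^3)$. Then $|b_1(e^{\mathrm i\theta})|=0.4(1+4\sin^2\theta)^{1/2}<0.9$, whereas $\kappa=1.2$. So (4) holds and (7) fails.

*One stage versus two.* Take $A_1=1+0.8z^2$ and $b_1=0.5z$. On a symmetric network the zeros of $\det\Phi$ solve $1-0.5\lambda z+0.8z^2=0$ with $\lambda\in[-1,1]$. The growth rate is therefore always $\sqrt{0.8}<0.9$. However, $|A_1(0.85\mathrm i)|=0.422<|b_1(0.85\mathrm i)|$, so (4) fails. If we add *any* non-zero $\beta_{1,2}$, however small, then (5) gives a simple network with growth rate above 1.17.

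*Profiles interact in Theorem 2.* Take $A_1=1+0.7z+0.68z^2+0.5z^3$, $A_2(z)=A_1(-z)$ and $b_1=0.4z^2$. By the Schur–Cohn test, $1+0.7z+cz^2+0.5z^3$ has no zero in the closed unit disc for $0.2<c<1.1$. Each profile on its own is thus stationary on every symmetric network. Now join one node of each profile by an edge. Then $\det\Phi=A_1A_2-b_1^2$ is real on the imaginary axis, and equals $1$ at $0$ and $-0.0176$ at $\mathrm i$. The pair explodes, so no node-by-node test can replace (6).

### 3.2 Purchasing Managers' Indices

The estimates in Table 4 of Nason and Wei (2021), as printed, give

$$A=1-0.83z-0.03z^3+0.05z^4-0.09z^5,\qquad b_1=0.28z-0.15z^3-0.08z^5.$$

Condition (7) can be verified by hand. The non-constant coefficients of $(1-0.05z^4)A$ have absolute sum 0.917. Hence $A$ has no zero in the closed unit disc, and $\|1/A\|_1\le1.05/0.083<12.7$. Let

$$G=0.28z+0.232z^2+0.043z^3+0.044z^4-0.051z^5-0.027z^6.$$

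The non-zero coefficients of $b_1-AG$ are those of $z^2,\dots,z^{11}$, and they equal

$$10^{-5}\times(40,\,-44,\,9,\,48,\,-44,\,-236,\,14,\,570,\,-324,\,-243).$$

Therefore

$$\kappa\le\|G\|_1+\|1/A\|_1\|b_1-AG\|_1\le0.677+12.7\times0.01572<0.88.$$

Under the input assumptions of Theorem 3, these coefficients give a stationary process for any number of countries and any trade network, including one that changes every month.

## 4 Discussion

We have identified the coefficients for which GNARX stationarity holds uniformly over general, symmetric and time-varying networks. Condition (1) is optimal for one lag, but with several lags it ignores cancellation between them. Undirected edges enlarge the region only when a single stage is active.

Two limits should be noted. First, the necessity proofs use networks of unrestricted size and may repeat profiles. A model that fails our conditions can still be stationary on a particular network, and we have not found the exact region for a prescribed number of nodes. Second, when a worst-case growth rate equals one, we do not decide whether a finite network attains it. By the scaling before (5), such parameters form a set of Lebesgue measure zero. The variance statements in Theorem 1 have no such exception.

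---

# Supplementary Material

## Part 1: Sufficiency

### S1 Growth rates and stationary solutions

These facts are standard, and we give them in a form that covers time-varying networks.

Suppose that $\|\Psi_{t,h}\|_\infty\le C\rho^{-h}$ with $\rho>1$. The logarithmic moment and the Borel–Cantelli lemma make $\sum_h\Psi_{t,h}\boldsymbol\varepsilon_{t-h}$ converge almost surely. The sum solves (2), and it is strictly stationary because it is a time-invariant function of a strictly stationary sequence. On a fixed network with second-order stationary inputs, the sum converges in mean square and is second-order stationary.

Let $\mathbf D_t$ solve the noise-free recursion. From time $\tau$ onwards it is the response to $p$ inputs at times $\tau,\dots,\tau+p-1$, each of norm at most a constant times $\max_{0\le j<p}\|\mathbf D_{\tau+j}\|$. If $\mathbf D$ is the difference of two strictly stationary solutions, these inputs are bounded in probability. Letting $\tau\to-\infty$ gives $\mathbf D_t=0$, which proves uniqueness. The same representation shows that a sequence of period $P$ has growth rate at least $|\lambda|^{1/P}$, for every eigenvalue $\lambda$ of the product of its companion matrices over one period.

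For Gaussian noise and non-random networks, iterating (2) shows that a causal solution satisfies, for every $n$,

$$\mathbf Y_t=\sum_{h=0}^n\Psi_{t,h}\mathbf u_{t-h}+\text{a remainder independent of this sum}. \tag{8}$$

If $\Sigma$ is non-singular, this forces $\sum_h\|\Psi_{t,h}\|^2<\infty$, since otherwise $\mathbf Y_t$ would give probability zero to every bounded set. By the Cauchy–Schwarz inequality, a power series with square-summable coefficients is $O\{(1-|z|)^{-1/2}\}$ in the unit disc. If it is rational, it therefore has no pole in the closed disc. So there is no causal solution on a fixed network with growth rate at least one, nor on a periodic sequence with growth rate above one.

### S2 Sufficiency of the three conditions

*Theorem 1.* By compactness, there are $\rho>1$ and $\delta>0$ such that $|A_k|-\sum_r|b_r|\ge\delta$ on $|z|\le\rho$, for all $k$. Looking at a largest coordinate of $x$ gives $\|\Phi(z)x\|_\infty\ge\delta\|x\|_\infty$ on this disc. Cauchy's estimate yields $\|\Psi_h\|_\infty\le\delta^{-1}\rho^{-h}$. This proves (b) and (e). It also proves (c) and (d), because the standard deviation of $Y_{i,t}$ is at most $\sum_h\|\Psi_h\|_\infty$.

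*Theorem 2.* A solution of (6) at one point also works nearby. Hence there is $\rho>1$ such that no $A_k$ vanishes on $|z|\le\rho$ and (6) is solvable at each point of $|z|=\rho$. Fix such a point and a symmetric network, and let $r$ be the active stage. Put $c_{iq}=\mu_{i,q}\mathbf 1\{q\in\mathcal N^{(r)}(i)\}$, which is symmetric, and $\pi_i=\sum_qc_{iq}$. Abbreviate $\eta_{k(i)}$ and $m_{k(i)}$ to $\eta_i$ and $m_i$.

Suppose that $\Phi(z)x=0$. Then $x_i=0$ wherever $\pi_i=0$, and $\pi_iA_{k(i)}x_i=b\sum_qc_{iq}x_q$ for all $i$. Multiply by $\eta_i\bar x_i$, sum, take real parts and symmetrise. By (6), for some $\gamma<1$,

$$\begin{aligned}\sum_i\pi_im_i|x_i|^2&=\tfrac12\operatorname{Re}\sum_{i,q}c_{iq}\big(\eta_ib+\overline{\eta_qb}\big)\bar x_ix_q\\&\le\gamma\sum_{i,q}c_{iq}\sqrt{m_im_q}\,|x_i||x_q|\le\gamma\sum_i\pi_im_i|x_i|^2 .\end{aligned}$$

So $x=0$. The same argument applies with $\tau b$ in place of $b$, for every $\tau\in[0,1]$. By the argument principle, the number of zeros of $\det\Phi$ in $|z|<\rho$ does not depend on $\tau$, and it is zero at $\tau=0$. Hence $R_{\rm simple}\le R_{\rm sym}\le1/\rho$.

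*Theorem 3.* Write $b_r/A_k=\sum_{h\ge1}g_{r,k,h}z^h$ and

$$\kappa(\rho)=\sum_r\max_k\sum_h|g_{r,k,h}|\rho^h.$$

Choose $\rho>1$ such that no $A_k$ vanishes on $|z|\le\rho$ and $\kappa(\rho)\le1$. Consider the response $\mathbf Y$ to a single input $x$ with $\|x\|_\infty\le1$, applied at a time we label 0. Let $B$ be the backshift operator and put $J_{i,t}=A_{k(i)}(B)Y_{i,t}$. Then $\mathbf J_t=0$ for $t<0$, $\mathbf J_0=x$ and, for $t\ge1$,

$$\mathbf J_t=\sum_rW_t^{(r)}\,b_r(B)\mathbf Y_t,\qquad b_r(B)Y_{q,t}=\sum_{h\ge1}g_{r,k(q),h}J_{q,t-h}.$$

Induction gives $\|\mathbf J_t\|_\infty\le\rho^{-t}$. Applying the filters $1/A_k$ gives $\|\mathbf Y_t\|_\infty\le C\rho^{-t}$. This proves (b) and (c), and Section S1 supplies the stationary solution. ∎

## Part 2: Necessity

### S3 Simple networks with prescribed stages

Call a map $f:S\to S$ on a finite set *terminating* if every orbit reaches a fixed point. Given maps $f_1,\dots,f_s$ and a profile for each $v\in S$, the *map model* is (2) on the node set $S$ with $(W^{(r)}x)(v)=x(f_r(v))$. The maps may also depend periodically on time. The next lemma shows that simple networks imitate every map model whose maps are terminating.

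**Lemma 1.** *Let $f_{r,t}$, for $r=1,\dots,s$ and $t=1,\dots,P$, be terminating maps on $S$. There is a finite set $T\supseteq S$ and, for each $M\ge2$, there are undirected, unweighted graphs $\mathcal G_{M,1},\dots,\mathcal G_{M,P}$ on a common node set, partitioned into classes $V_c$, $c\in T$, with the following properties.*

*(i) The stage-$r$ matrix of $\mathcal G_{M,t}$ preserves the functions that are constant on classes. It acts on them through a non-negative $T\times T$ matrix $Q^{(r)}_{M,t}$ with row sums at most one.*

*(ii) For every $v\in S$, $Q^{(r)}_{M,t}(v,f_{r,t}(v))\to1$ as $M\to\infty$.*

*Proof.* First take $P=1$ and drop the index $t$. Let $n=|S|$ and $L=n(s+1)^2$. Define the height $\operatorname{ht}_r(v)$ to be $n$ minus the number of steps in which $f_r$ takes $v$ to a fixed point. Then $1\le\operatorname{ht}_r(v)\le n$, and $\operatorname{ht}_r(f_r(v))>\operatorname{ht}_r(v)$ unless $f_r(v)=v$.

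*Step 1: a template.* Build a multigraph, starting from the vertex set $S$. For every $v\in S$ and $r\le s$, add the *arm* $(v,r)$, a path of $r$ edges from $v$ to $f_r(v)$ through $r-1$ new *inner* vertices. The arm is closed if $f_r(v)=v$. Let $T$ be the resulting vertex set. Assign sizes as follows.

- Vertices in $S$ have size $0$.
- Inner vertices of arm $(v,r)$ have size $L-rn$.
- The single edge of arm $(v,1)$ has size $n+\operatorname{ht}_1(v)$.
- For $r\ge2$, the last edge of arm $(v,r)$ has size $\operatorname{ht}_r(v)$, and its other edges have size $0$.

The *exponent* of a walk $c_0,c_1,\dots,c_d$ with $c_0\in S$ is the total size of the distinct edges that it uses and the distinct vertices, other than $c_d$, that it visits.

*Step 2: among the walks from $v\in S$ of length at most $r$, every walk of largest exponent has length $r$ and ends at $f_r(v)$.*

Let $r=1$. The arm $(v,1)$ has exponent $n+\operatorname{ht}_1(v)$. Any other edge at $v$ either has size at most $n$, or is an arm $(v',1)$ with $f_1(v')=v\ne v'$, in which case $\operatorname{ht}_1(v')<\operatorname{ht}_1(v)$. The claim follows.

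Let $r\ge2$. The arm $(v,r)$ has exponent $E=(r-1)(L-rn)+\operatorname{ht}_r(v)$. A walk whose exponent counts at most $r-2$ inner vertices has exponent at most $(r-2)L+2nr$. This is less than $E$, because $L\ge nr(r+1)$. So a walk of exponent at least $E$ has length $r$, and $c_1,\dots,c_{r-1}$ are distinct inner vertices, none equal to $c_r$. Such a walk lies in a single arm $(v',r')$ with $r'\ge r$.

If $r'>r$, its exponent is at most $(r-1)(L-r'n)+n<E$. Hence $r'=r$. To reach exponent $E$, the walk must use the last edge of the arm, and $\operatorname{ht}_r(v')\ge\operatorname{ht}_r(v)$. As $v$ is an end of the arm, this forces $v'=v$. All the inner vertices of the arm occur among $c_1,\dots,c_{r-1}$, so $c_r\in\{v,f_r(v)\}$. If $f_r(v)\ne v$, the last edge can only be used by finishing at $f_r(v)$. This proves the claim.

*Step 3: the graph.* Give each template vertex or edge $o$ a set $I_o$ of coordinates, whose cardinality is the size of $o$. Take these sets pairwise disjoint, with union $I$. Put

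$$V_c=\{c\}\times\mathbb Z_M^{I\setminus I_c}.$$

For each template edge $e$ with ends $c$ and $c'$, join $(c,x)$ to $(c',x')$ whenever $x$ and $x'$ agree outside $I_c\cup I_{c'}\cup I_e$. Deleting loops and repeated edges does not change distances, and gives $\mathcal G_M$.

Translations by $\mathbb Z_M^I$ are automorphisms of $\mathcal G_M$. They preserve each class and are transitive on it, which proves (i).

*Step 4: counting neighbours.* Fix a node $(v,x)$ with $v\in S$, and a template walk from $v$ to $c_d$. Let $I'$ be the union of the sets $I_o$ over its vertices and edges. By induction on $d$, the nodes reached from $(v,x)$ along this walk, before loops are deleted, are exactly the $(c_d,x')$ for which $x'$ agrees with $x$ outside $I'$. Their number is $M^{|I'\setminus I_{c_d}|}$, and $|I'\setminus I_{c_d}|$ is the exponent of the walk.

The ball of radius $r$ about $(v,x)$ is the union of these sets over the template walks of length at most $r$. The number of such walks does not depend on $M$. Let $E$ be their largest exponent. The ball has at least $M^E$ nodes. By Step 2, all but $O(M^{E-1})$ of them lie in $V_{f_r(v)}$ and are at distance exactly $r$. This proves (ii).

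For $P>1$, build one template for each $t$, sharing $S$ but with separate inner vertices and coordinates. Let $T$ and $I$ be the unions over $t$, and let $\mathcal G_{M,t}$ use only the edges of template $t$. Steps 2 to 4 are unchanged. ∎

Give the nodes of $V_v$ the profile of $v$, for $v\in S$, and give all other nodes the first profile. Along a subsequence, all the $Q^{(r)}_{M,t}$ converge. By (ii), the limits are block triangular, with $S$-blocks equal to the stage matrices of the map model. This has two consequences.

**(A)** Let $P=1$, and extend a function $x$ on $S$ to the graph, taking the value $x(v)$ on $V_v$ and zero on the other classes. For each fixed $h$, the value of $\Psi_hx$ on $V_v$ converges to its value at $v$ in the map model.

**(B)** Every eigenvalue of the map model's one-period product of companion matrices is a limit of such eigenvalues for simple networks. Indeed, the product restricted to functions constant on classes has fixed dimension, and it converges to a block triangular matrix with the map model's product as a diagonal block.

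Below we repeatedly use Hurwitz's theorem: if analytic functions converge uniformly near an isolated zero of their limit, then they have zeros converging to it.

### S4 Necessity in Theorem 1

Suppose that (a) fails. Take $z_0$ of smallest modulus at which (4) fails for some profile, and write $A$ for that profile's polynomial. Then $0<|z_0|\le1$ and, by continuity, $\sum_r|b_r(z_0)|=|A(z_0)|$. For $\zeta=(\zeta_1,\dots,\zeta_s)$ with all $|\zeta_r|=1$, put

$$F_\zeta=A-\sum_r\zeta_rb_r.$$

Then $F_\zeta(0)=1$, and $F_\zeta(z_0)=0$ for a suitable $\zeta$. The map models in this section use the profile $A$ throughout.

*Failure of (d).* Write $1/F_\zeta=\sum\psi_hz^h$. The pole at $z_0$ gives $\sum|\psi_h|^2=\infty$. Given $C$, choose $n$ with $\sum_{h\le n}|\psi_h|^2>C$. This inequality survives a small change of $\zeta$, so we may assume that $\zeta_r=e^{2\pi\mathrm i\delta_r/m}$ for integers $\delta_r$ and $m$.

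On $S=\mathbb Z_m\times\{0,\dots,n\}$, let $f_r(\phi,\ell)=(\phi+\delta_r,\ell+1)$ for $\ell<n$, and let $f_r$ fix the states with $\ell=n$. These maps are terminating. Put $x(\phi,\ell)=e^{2\pi\mathrm i\phi/m}$. Induction on $h$ gives $(\Psi_hx)(\phi,\ell)=\psi_hx(\phi,\ell)$ whenever $\ell+h\le n$. By (A), some simple network has a node $i$ with $\sum_{h\le n}|(\Psi_hx)_i|^2>C$.

Take $\mathbf u_t=\xi_t\operatorname{Re}x+\xi'_t\operatorname{Im}x$, with all $\xi_t,\xi_t'$ independent standard normal. Each coordinate has variance at most one. By (8), any causal solution has $\operatorname{var}(Y_{i,t})>C$. So (d) and (c) fail.

*Failure of (b) and (e): the easy cases.* If $A(z_0)=0$, an isolated node has growth rate at least one. Assume from now on that $A(z_0)\ne0$, so that some stage is active.

If only stage $r$ is active, use directed cycles of length $m>s$. Their matrices $W^{(r)}$ have eigenvalues $e^{2\pi\mathrm ijr/m}$, which approach any given $\zeta_r$ as $m\to\infty$. Hurwitz's theorem gives $R_{\rm all}\ge1/|z_0|\ge1$.

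*Failure of (e), and hence (b), with two or more active stages.* Fix a small open disc $D$ about $z_0$ on which $A\ne0$. The function $\chi=\sum_r|b_r/A|$ is subharmonic on $D$. It equals one at $z_0$ and is below one where $|z|<|z_0|$. By the maximum principle, it also exceeds one somewhere in $D$.

Removing the finitely many zeros of the active $b_r$ leaves $D$ connected. Hence $\chi(z_1)=1$ at some $z_1\in D$ where no active $b_r$ vanishes. As two stages are active, $|b_r(z_1)|<|A(z_1)|$ for every $r$.

Choose $\zeta$ with $F_\zeta(z_1)=0$, and then move it slightly so that $\zeta_r=e^{2\pi\mathrm i\delta_r/m}$. By Hurwitz's theorem, there is $z_2\in D$ with

$$F_\zeta(z_2)=0,\qquad |b_r(z_2)|<|A(z_2)|\quad\text{for every } r. \tag{9}$$

Let $S=\mathbb Z_m\times\{1,\dots,s\}\times\{1,\dots,n\}$. A state records a phase, the stage last used, and the number of times in succession that it was used. Define

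$$f_r(\phi,q,\ell)=\begin{cases}(\phi+\delta_r,\,r,\,1),&q\ne r,\\(\phi+\delta_r,\,r,\,\ell+1),&q=r,\ \ell<n,\\(\phi,\,r,\,n),&q=r,\ \ell=n.\end{cases}$$

Each $f_r$ is terminating.

For $z$ near $z_2$, we seek a null vector of the map model's $\Phi(z)$ of the form $e^{2\pi\mathrm i\phi/m}y(q,\ell)$. Put $c_r=\zeta_rb_r$ and $\sigma_q=\sum_{r\ne q}c_r\,y(r,1)$. The equations are

$$Ay(q,\ell)=c_q\,y(q,\ell+1)+\sigma_q\quad(\ell<n),\qquad Ay(q,n)=b_q\,y(q,n)+\sigma_q.$$

For given $\sigma_q$, their solution is $y(q,\ell)=\theta_{q,n-\ell}\,\sigma_q$, where

$$\theta_{q,j}=\frac1{A-c_q}+\Big(\frac{c_q}A\Big)^{j}\Big(\frac1{A-b_q}-\frac1{A-c_q}\Big).$$

It remains to satisfy the $s$ equations $y(q,1)=\theta_{q,n-1}\sum_{r\ne q}c_r\,y(r,1)$. A non-zero null vector therefore exists wherever

$$\Delta_n=\det\big[\mathbf 1\{q=r\}-\theta_{q,n-1}\,c_r\mathbf 1\{q\ne r\}\big]_{q,r=1}^s$$

vanishes. By (9), $\theta_{q,n-1}\to(A-c_q)^{-1}$ uniformly near $z_2$. Hence, uniformly near $z_2$,

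$$\Delta_n\longrightarrow\frac{\det[A\,\mathbf 1\{q=r\}-c_r]}{\prod_q(A-c_q)}=\frac{A^{s-1}F_\zeta}{\prod_q(A-c_q)}.$$

The limit has an isolated zero at $z_2$. For large $n$, the map model's $\det\Phi$ therefore has a zero in $D$. By (B), so has $\det\Phi$ for some simple network. As $D$ can be arbitrarily small, $R_{\rm simple}\ge1/|z_0|\ge1$. ∎

### S5 Necessity in Theorem 2

We show that $R_{\rm simple}\ge1$ if (a) fails. If some $A_k$ vanishes in the closed unit disc, use an isolated node. Otherwise (6) has no solution at some $z_0$ with $|z_0|=1$.

*Step 1: duality.* In this step $A_k$ and $b$ are evaluated at $z_0$. Put $e_{kl}=(\eta_kb+\overline{\eta_lb})/2$. Condition (6) says that the $K^2$ matrices

$$\Gamma_{kl}(\eta)=\begin{pmatrix}m_k&-e_{kl}\\-\bar e_{kl}&m_l\end{pmatrix}$$

are all positive definite. They are real-linear in $\eta$, so insolubility means that a linear subspace misses an open convex cone. By the separation theorem, there are positive semidefinite matrices

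$$Z_{kl}=\begin{pmatrix}a_{kl}&\bar\xi_{kl}\\\xi_{kl}&a'_{kl}\end{pmatrix},$$

not all zero, with $\sum_{k,l}\operatorname{tr}\{Z_{kl}\Gamma_{kl}(\eta)\}=0$ for every $\eta$.

Put $P_{kl}=a_{kl}+a'_{lk}$, $P_k=\sum_lP_{kl}$ and $U_{kl}=\xi_{kl}+\bar\xi_{lk}$. Then $U$ is Hermitian, and $|U_{kl}|^2\le P_{kl}P_{lk}$ by the Cauchy–Schwarz inequality. The trace identity reads

$$\operatorname{Re}\sum_k\eta_k\Big(A_kP_k-b\sum_lU_{kl}\Big)=0\quad\text{for every }\eta,$$

so $A_kP_k=b\sum_lU_{kl}$ for every $k$.

Discard the indices with $P_k=0$, whose rows and columns of $U$ vanish. At least one index remains. Let $H_{kl}=U_{kl}/\sqrt{P_kP_l}$. Then $(\sqrt{P_k})_k$ is a null vector of $\operatorname{diag}\{A_k\}-bH$. So the polynomial

$$\det\big[\operatorname{diag}\{A_k(z)\}-b(z)H\big], \tag{10}$$

which equals one at $z=0$, vanishes at $z_0$.

For $y\ge0$,

$$\sum_{k,l}|H_{kl}|y_ky_l\le\tfrac12\sum_{k,l}\Big(\frac{P_{kl}}{P_k}y_k^2+\frac{P_{lk}}{P_l}y_l^2\Big)=\sum_ky_k^2.$$

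Thus the symmetric non-negative matrix $(|H_{kl}|)$ has spectral radius at most one. Taking a Perron vector on each irreducible block gives $y>0$ with $\sum_l|H_{kl}|y_l\le y_k$. The Hermitian matrix $C_{kl}=y_kH_{kl}y_l$ satisfies $\sum_l|C_{kl}|\le y_k^2$, and $(C_{kl}/y_k^2)$ is similar to $H$.

*Step 2: non-negative weights.* For even $m$, choose $\delta_{kl}=-\delta_{lk}\in\mathbb Z_m$ such that $|C_{kl}|e^{2\pi\mathrm i\delta_{kl}/m}\to C_{kl}$ as $m\to\infty$. On the diagonal, where $C_{kk}$ is real, use $0$ or $m/2$.

Define a matrix $c$ on the pairs $(k,\phi)$, $\phi\in\mathbb Z_m$, as follows. Put weight $|C_{kl}|$ from $(k,\phi)$ to $(l,\phi+\delta_{kl})$. Then add weight $(y_k^2-\sum_l|C_{kl}|)/2$ from $(k,\phi)$ to each of $(k,\phi)$ and $(k,\phi+m/2)$. The matrix $c$ is symmetric and non-negative, with row sums $y_k^2$.

On vectors of the form $x_ke^{2\pi\mathrm i\phi/m}$, the two added weights cancel. The row-normalised version of $c$ acts on them through the matrix $(|C_{kl}|e^{2\pi\mathrm i\delta_{kl}/m}/y_k^2)$. Give $(k,\phi)$ the profile $k$. By (10) and Hurwitz's theorem, $\det\Phi$ formed from this weight matrix has a zero arbitrarily close to $z_0$ when $m$ is large. After scaling $c$ by a large factor and rounding symmetrically, we may assume that its entries are even integers.

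*Step 3: a simple network.* Replace each pair $v=(k,\phi)$ by $n$ nodes $(v,x)$, $x\in\mathbb Z_n$, of profile $k$, where $n$ exceeds every entry of $c$. Order the pairs.

- For $v<v'$, join $(v,x)$ to $(v',x+j)$ for $j=1,\dots,c(v,v')$.
- Join $(v,x)$ to $(v,x\pm j)$ for $j=1,\dots,c(v,v)/2$.

Every copy of $v$ now has exactly $c(v,v')$ neighbours among the copies of $v'$. So $W^{(1)}$ acts as the row-normalised $c$ on functions of $v$ alone, and the zero found in Step 2 persists.

If the active stage is $r>1$, subdivide every edge into a path of $r$ edges, giving the new nodes any profile. The stage-$r$ neighbours of an original node are exactly its former neighbours. Hence $\Phi$ is block triangular, and the zero again persists. Therefore $R_{\rm simple}\ge1/|z_0|=1$. ∎

### S6 Necessity in Theorem 3

We show that (c), and hence (b), fails if (a) fails. An isolated node again deals with a zero of some $A_k$. Otherwise $\kappa\ge1$. Take any $\rho_1>1$ such that no $A_k$ vanishes on $|z|\le\rho_1$. Then $\kappa(\rho_1)>1$. For each $r$, let $k_r$ attain the maximum in the definition of $\kappa(\rho_1)$.

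For a period $P$ and $0\le\rho\le\rho_1$, put

$$\gamma_{r,j}(\rho)=\sum_{h\ge1,\ h\equiv j\ (\mathrm{mod}\ P)}g_{r,k_r,h}\,\rho^h,\qquad \kappa_{r,P}(\rho)=\gamma_{r,0}(\rho)+\sum_{j=1}^{P-1}|\gamma_{r,j}(\rho)|.$$

Absolute convergence gives $\sum_r\kappa_{r,P}(\rho_1)\to\kappa(\rho_1)$ as $P\to\infty$, and $\kappa_{r,P}(0)=0$. By continuity, we can fix $P$ and $\rho\in(0,\rho_1)$ with $\sum_r\kappa_{r,P}(\rho)=1$.

Let $S=\{1,\dots,K\}\times\{\pm1\}^{\mathbb Z_P}$, where the state $(k,\sigma)$ has profile $k$. For $t\in\mathbb Z_P$, define a sign sequence $\sigma^{r,t}$ by

$$\sigma^{r,t}_t=1,\qquad \sigma^{r,t}_{t-j}=\operatorname{sign}\gamma_{r,j}(\rho)\quad(j=1,\dots,P-1),$$

with $\operatorname{sign}0=1$. Put

$$f_{r,t}(k,\sigma)=(k_r,\ \sigma_t\,\sigma^{r,t}).$$

Each $f_{r,t}$ fixes every point of its image, so it is terminating.

Define $J_{(k,\sigma),t}=\rho^{-t}\sigma_t$ and $Y_{(k,\sigma),t}=A_k(B)^{-1}J_{(k,\sigma),t}$. The filter converges because $\rho<\rho_1$. At the state $v'=f_{r,t}(k,\sigma)$,

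$$b_r(B)Y_{v',t}=\rho^{-t}\sigma_t\sum_{h\ge1}g_{r,k_r,h}\,\rho^h\sigma^{r,t}_{t-h}=\rho^{-t}\sigma_t\,\kappa_{r,P}(\rho).$$

Summing over $r$ gives $\rho^{-t}\sigma_t$, which equals $A_k(B)Y_{(k,\sigma),t}$. So $\mathbf Y$ is a non-zero solution of the noise-free map model, and $\mathbf Y_{t+P}=\rho^{-P}\mathbf Y_t$. The one-period product of companion matrices therefore has the eigenvalue $\rho^{-P}$.

By (B) and Section S1, some periodic sequence of simple networks has growth rate above $1/\rho_1$. Letting $\rho_1\downarrow1$ shows that the supremum in (c) is at least one. ∎
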